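\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rmap}{\longrightarrow}
\newcommand{\Cour}[1]{[\![#1]\!]}
\newcommand{\Lie}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\ik}{\mathfrak i}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Classification of Dirac groupoids]{Classification of Dirac groupoids up to deformation and Morita equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach an orthogonal representation $W$ of a Lie groupoid $G$ to every multiplicative Dirac structure on $G$ that is \emph{effective}, meaning that its kernel contains no isotropy direction. We prove that $W$ classifies these structures up to deformation and Morita equivalence, and that every representation of split signature occurs. For proper $G$ the classes are the pairs of real representations of equal rank. The proof gives a stable $h$-principle: an effective multiplicative almost Dirac structure becomes homotopic to an integrable one after multiplying $G$ by the pair groupoid of a vector space. This fails without effectiveness. We also show that a Dirac groupoid is Morita equivalent to a Poisson groupoid exactly when it is effective and $W=0$. Finally, we exhibit a Dirac groupoid that is not, even near a unit, a $B$-field transform of a foliation or of a clean pullback of a Poisson groupoid.
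\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a manifold $M$, the bundle $\TT M=TM\oplus T^*M$ carries the pairing and the bracket
$$\langle (X,\alpha),(Y,\beta)\rangle=\alpha(Y)+\beta(X),\qquad
\Cour{(X,\alpha),(Y,\beta)}=([X,Y],\Lie_X\beta-i_Yd\alpha).$$
A Lagrangian subbundle of $\TT M$ is an \textbf{almost Dirac structure}. It is \textbf{integrable}, or a \textbf{Dirac structure} \cite{C}, when its sections are closed under the bracket. If $G$ is a Lie groupoid then so is $\TT G$, and Ortiz \cite{O2} calls a Dirac structure $L$ on $G$ \textbf{multiplicative} when it is a subgroupoid of $\TT G$. The pair $(G,L)$ is then a \textbf{Dirac groupoid}.

The Lie theory of these objects is understood. On a source simply connected groupoid they correspond to morphic Dirac structures on the Lie algebroid \cite{O2}. The more explicit infinitesimal description asked for in \cite{O2} was supplied by Jotz Lean \cite{J3}. Much less is known about which Dirac groupoids exist, and about how far they can be from the examples that motivated the definition. The earlier results closest to these questions are the following.

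\begin{itemize}
\item[i)] \textit{Dirac Lie groups}: up to a regularity condition, a multiplicative Dirac structure on a Lie group is pulled back from a Poisson-Lie group \cite{O1}.

\item[ii)] \textit{Regular kernels}: if the kernel $L\cap TG$ has constant rank and its leaf space is well behaved, then that leaf space is a Poisson groupoid \cite{J2}.

\item[iii)] \textit{The structure on the base}: the base of a Poisson groupoid is a Poisson manifold \cite{W}, and the base of a presymplectic groupoid is a Dirac manifold \cite{BCWZ}. For general Dirac groupoids such a statement needs extra hypotheses \cite{BCWZ,J1}.

\item[iv)] \textit{Morita equivalence}: quasi-symplectic groupoids \cite{X} and quasi-Poisson groupoids \cite{BCLX} define structures on differentiable stacks. The corresponding theory for $\mathcal{VB}$-groupoids is developed in \cite{HO}.
\end{itemize}

Our first goal is to measure the failure in iii). We show that a multiplicative almost Dirac structure always induces a field of \emph{coisotropic} subspaces $P\subseteq \TT M$ on the base, and that $G$ acts by isometries on $W=P/P^\perp$. We call $L$ \textbf{effective} if $L\cap\ker Ts\cap\ker Tt=0$. This condition is part of the definition of a presymplectic groupoid in \cite{BCWZ}. It also holds for Poisson groupoids, and for every $L$ when the isotropy groups are discrete. For effective $L$, the family $W$ is a smooth orthogonal representation of split signature. We prove that an arbitrary Dirac groupoid is Morita equivalent to a Poisson groupoid if and only if it is effective and $W=0$ (Theorem \ref{thm:poisson}).

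Our main purpose is to show that $W$ is a complete invariant. Let $G$ be any Lie groupoid, and consider effective multiplicative Dirac structures on groupoids Morita equivalent to $G$. Theorem \ref{thm:main} says that their deformation classes correspond bijectively to the deformation classes of orthogonal representations of $G$ of split signature. Almost Dirac structures give the same set of classes. For proper $G$ it is the set of pairs of real representations of equal rank (Theorem \ref{thm:proper}). The proof rests on a canonical homotopy that ends at an integrable structure and stays integrable if it starts so (Theorem \ref{thm:homotopy}). It requires enlarging the base, and both this enlargement and effectiveness are shown to be necessary. The invariant also shows that i) does not extend to groupoids, even locally and after a $B$-field transformation (Theorem \ref{thm:exotic}).

Two ideas are borrowed. Gaining flexibility by adding variables is a standard theme of the $h$-principle \cite{G}. Our models use the action of $O(k,k)$ on constant sections of $\TT\R^k$, which is familiar from T-duality and from \cite{TW}.

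Section 2 collects the facts about cotangent groupoids and Lagrangian relations that we need. In section 3 we construct $W$ and characterize Poisson groupoids up to Morita equivalence. Section 4 introduces the models that realize every representation. In section 5 we prove the classification, show that effectiveness is needed, and return to the examples. Section 6 lists what is left open.

\subsection{Notation and conventions}

Manifolds are Hausdorff and second countable. Their components may have different, but bounded, dimensions. A Lie groupoid $G\rightrightarrows M$ has source $s$, target $t$, Lie algebroid $AG=\ker Ts|_M$ and anchor $\rho$. The product $gh$ is defined when $s(g)=t(h)$. We identify $x\in M$ with its unit and write $G_x$ for its isotropy group. Orbit spaces are assumed connected, so that representations have constant rank. A \textbf{split representation} is a representation on a vector bundle with an invariant symmetric form of signature $(k,k)$, $k\geq0$. Paths and families are smooth. We put $\ker L=L\cap TG$, and $\tau_B(X,\alpha)=(X,\alpha+i_XB)$ for a $2$-form $B$.

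\section{Cotangent groupoids and Lagrangian relations}

\subsection{The groupoid $\TT G$}

Write $\bullet$ for the product of the tangent groupoid $TG\rightrightarrows TM$. The cotangent groupoid $T^*G\rightrightarrows A^*G$ of \cite{CDW} has structure maps
$$\tilde t(\alpha)(a)=\alpha(Tr_g a),\quad \tilde s(\alpha)(a)=\alpha(Tl_g(a-\rho a)),\quad
(\alpha\circ\beta)(X\bullet Y)=\alpha(X)+\beta(Y).$$
The following facts are immediate from these formulas.

\begin{itemize}
\item[(C1)] The covector $t^*\theta-s^*\eta$ has target $\rho^*\theta$, source $\rho^*\eta$ and inverse $t^*\eta-s^*\theta$. Moreover $(t^*\theta-s^*\eta)\circ(t^*\eta-s^*\zeta)=t^*\theta-s^*\zeta$.
\item[(C2)] The kernel of $\tilde s$ on $T^*_gG$ is $t^*(T^*_{t(g)}M)$.
\item[(C3)] For a morphism $\phi:G\rmap H$ one has $\tilde s\,\phi^*=A(\phi)^*\tilde s$ and $\tilde t\,\phi^*=A(\phi)^*\tilde t$. The map $\phi^*$ preserves products, inverses and units.
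\end{itemize}

An almost Dirac structure $L\subseteq\TT G$ is \textbf{multiplicative} if it is closed under products and inverses. Its units are then the image of the linear projector $l\mapsto l^{-1}l$ of $L|_M$. They therefore form a subbundle of $TM\oplus A^*G$, as required in \cite{O2}.

\subsection{Lagrangian relations}

Let $E,E'$ be vector spaces with forms of split signature, and let $\overline{E'}$ be $E'$ with the opposite form. A \textbf{Lagrangian relation} is a Lagrangian subspace $R\subseteq E\times\overline{E'}$. Its image is its projection to $E$, and $R=R^\perp$ gives
\begin{equation}\label{eq:perp}
\{p\mid (p,0)\in R\}=(\operatorname{im}R)^\perp .
\end{equation}
Compositions of Lagrangian relations are Lagrangian, see e.g. \cite{BR}. In particular, for a linear map $j:V\rmap V'$, the forward and backward images
$$j_!L=\{(jX,\alpha)\mid (X,j^*\alpha)\in L\},\qquad j^!L'=\{(X,j^*\alpha)\mid (jX,\alpha)\in L'\}$$
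of Lagrangian subspaces are Lagrangian.

\begin{lemma}\label{lem:smooth}
Let $j:V\rmap V'$ be a map of vector bundles over one manifold, and let $L\subseteq V\oplus V^*$ be a Lagrangian subbundle with $L\cap\ker j=0$. Then $j_!L$ is a smooth subbundle.
\end{lemma}

\begin{proof}
Consider the map $V\oplus V'^*\rmap (V\oplus V^*)/L\cong L^*$ induced by $(X,\alpha)\mapsto(X,j^*\alpha)$. The annihilator of its image is $L\cap\ker j$, so it is surjective and its kernel is a subbundle. On that kernel the map $(X,\alpha)\mapsto(jX,\alpha)$ is injective, with image $j_!L$.
\end{proof}

\begin{lemma}\label{lem:relations}
Let $G\rightrightarrows M$ be a Lie groupoid and $E\rmap M$ a vector bundle with a form of split signature. Suppose that Lagrangian relations $R_g\subseteq E_{t(g)}\times\overline{E_{s(g)}}$ are given, that $R_g\circ R_h\subseteq R_{gh}$, and that $R_{g^{-1}}$ is the transpose of $R_g$. Then $P_x=\operatorname{im}R_x$ is coisotropic, and $G$ acts by isometries on the spaces $P_x/P_x^\perp$ in such a way that
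\begin{equation}\label{eq:R}
R_g=\{(p,p')\in P_{t(g)}\times P_{s(g)}\mid [p]=g[p']\}.
\end{equation}
If $R_g$ depends smoothly on $g$, then $P$ is a subbundle and $P/P^\perp$ is a split representation.
\end{lemma}

\begin{proof}
Both $R_g\circ R_h$ and $R_{gh}$ are Lagrangian, so they are equal. The identities $R_g=R_{t(g)}\circ R_g$ and $R_{t(g)}=R_g\circ R_{g^{-1}}$ show that $\operatorname{im}R_g=P_{t(g)}$. By transposition, the other projection of $R_g$ is $P_{s(g)}$. By \eqref{eq:perp}, $R_g$ meets the two factors in $P_{t(g)}^\perp$ and $P_{s(g)}^\perp$. Hence $P^\perp\subseteq P$, and $R_g$ is the preimage of the graph of a linear isomorphism. This isomorphism is an isometry because $R_g$ is isotropic. The isometries compose like the relations do, so they define an action.

Suppose that $R$ is smooth. Then $P_x$ is isomorphic to the intersection of $R_x$ with the diagonal, and $P^\perp_x$ to its intersection with $E_x\times0$. Both dimensions are upper semicontinuous and their sum is $\dim E_x$, so both are locally constant. Thus $P$ is a subbundle, and the graph $R/(P^\perp\times P^\perp)$ of the action is smooth. The signature is split because $P/P^\perp$ is a coisotropic reduction of $E$.
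\end{proof}

Applied to the groupoid $G\times S\rightrightarrows M\times S$, the lemma also covers families with a parameter in $S$.

\section{The characteristic representation}

\subsection{Definition and main examples}

Let $L$ be a multiplicative almost Dirac structure on $G\rightrightarrows M$. For $g\in G$ put
\begin{align*}
\ik_g&=\ker L_g\cap\ker Tt\cap\ker Ts,\\
R_g&=\{((TtX,\theta),(TsX,\eta))\mid (X,t^*\theta-s^*\eta)\in L_g\}\subseteq \TT_{t(g)}M\times\overline{\TT_{s(g)}M}.
\end{align*}
Left and right multiplication by zero vectors, which lie in $L$, identifies $\ik_g$ with $\ik_{hgh'}$. So $\dim\ik_g$ depends only on the orbit of $s(g)$.

Up to the sign of $\eta$, the relation $R_g$ is the forward image of $L_g$ under $(Tt,Ts)$. Hence it is Lagrangian. By (C1) and the multiplicativity of $L$, these relations satisfy the hypotheses of Lemma \ref{lem:relations}. We obtain coisotropic subspaces $P_x\subseteq\TT_xM$ and an isometric action of $G$ on the spaces $W_x=P_x/P_x^\perp$.

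\begin{definition}
We call $W$ the \textbf{characteristic representation} of $L$. We say that $L$ is \textbf{effective} if $\ik=0$.
\end{definition}

\begin{proposition}\label{prop:smooth}
If $L$ is effective, then $W$ is a split representation of $G$. A family of effective structures parametrized by $S$ gives a split representation of $G\times S$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:smooth}, applied to $j=(Tt,Ts)$, shows that $R$ is smooth. Now use Lemma \ref{lem:relations}.
\end{proof}

Taking $\theta=\eta=0$ in the definition of $R_g$ gives an exact sequence
\begin{equation}\label{eq:kernel}
0\rmap\ik_g\rmap\ker L_g\rmap R_g\cap(TM\times TM)\rmap0 .
\end{equation}
If $\dim W_x=2k$ then $\dim P_x=\dim T_xM+k$. Since $R_x$ contains the diagonal of $P_x$, it follows that
\begin{equation}\label{eq:bound}
\dim\ker L_x\geq\dim(P_x\cap T_xM)\geq k .
\end{equation}

\begin{example}\label{ex:poisson}
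A Poisson groupoid has $\ker L=0$. So it is effective, and \eqref{eq:bound} gives $W=0$ and $P\cap TM=0$. The bundle $P$ is the graph of the Poisson structure on the base found in \cite{W}. On a Lie group, $W=0$ and $\ik=\ker L$, so the effective Dirac Lie groups are the Poisson-Lie groups.
\end{example}

\begin{example}\label{ex:forms}
Let $L$ be the graph of a multiplicative closed $2$-form, with IM-$2$-form $\sigma:AG\rmap T^*M$. A pair $(v,\theta)$ lies in $P$ exactly when $(v,\rho^*\theta)$ is a unit of $L$, that is, when $\rho^*\theta=-\sigma^*v$. Thus $P^\perp$ is the image of $(\rho,\sigma):AG\rmap\TT M$, and $\ik|_M$ is the kernel of this map. So $L$ is effective with $W=0$ exactly when $\ik=0$ and $\dim G=2\dim M$. This is the definition of a presymplectic groupoid in \cite{BCWZ}.
\end{example}

\begin{example}\label{ex:foliations}
Suppose that $L=D\oplus D^\circ$ for a distribution $D\subseteq TG$. Then every $R_g$ is the sum of its tangent and cotangent parts. The image of $P\cap TM$ is therefore an invariant Lagrangian subspace of each $W_x$.

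On the unit groupoid $M\rightrightarrows M$, a multiplicative $L$ contains the unit $(v,0)$ of each of its elements $(v,\theta)$. So the multiplicative almost Dirac structures are exactly those of the form $D\oplus D^\circ$. They are effective, with $P=D\oplus T^*M$ and $W=D\oplus D^*$.
\end{example}

\begin{remark}
In \cite{J1} a Courant algebroid over $M$, with an action of the bisections of $G$, is attached to a Dirac groupoid. That construction is the closest precedent for $W$, although we do not use it.
\end{remark}

\subsection{Morita equivalence}

A \textbf{Morita base} for $G$ is a submersion $q:N\rmap M$ whose image meets every orbit. The pullback groupoid $G[N]=N\times_MG\times_MN\rightrightarrows N$ is Morita equivalent to $G$, and pulling back is an equivalence between their categories of representations. We use it to regard representations of $G[N]$ as representations of $G$.

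The projection $\Phi:G[N]\rmap G$ is a submersion. We write $L[N]$ for the backward image of $L$ under $\Phi$, which is integrable if $L$ is. For a $2$-form $B$ on $M$ we write $\delta B=t^*B-s^*B$.

\begin{proposition}\label{prop:morita}
The almost Dirac structures $L[N]$ and $\tau_{\delta B}L$ are multiplicative. Their coisotropic fields are, respectively,
$$\{(w,q^*\theta)\mid (Tq\,w,\theta)\in P\}\qquad\text{and}\qquad\tau_BP .$$
Both operations preserve $\ik$ and $W$ up to pullback and isomorphism. In particular, each new structure is effective if and only if $L$ is.
\end{proposition}

\begin{proof}
The map $A(\Phi)$ is fiberwise surjective. By (C3), if $\Phi^*\alpha$ and $\Phi^*\beta$ are composable then so are $\alpha$ and $\beta$, and $L[N]$ is closed under products and inverses. A covector $t^*\theta'-s^*\eta'$ on $G[N]$ annihilates $\ker T\Phi=\ker Tq\times\ker Tq$ exactly when $\theta'=q^*\theta$ and $\eta'=q^*\eta$ for some $\theta,\eta$. In that case it equals $\Phi^*(t^*\theta-s^*\eta)$. So the relation of $L[N]$ over $g$ consists of the pairs $((w,q^*\theta),(w',q^*\eta))$ with $((Tq\,w,\theta),(Tq\,w',\eta))\in R_g$. This gives the claims about $P$ and $W$. The claim about $\ik$ holds because $T\Phi$ identifies the spaces $\ker Tt\cap\ker Ts$ of the two groupoids.

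For the second operation, note that $i_X\delta B=t^*(i_{TtX}B)-s^*(i_{TsX}B)$. By (C1), $\tau_{\delta B}$ is a groupoid automorphism of $\TT G$. It fixes $\ik$ and replaces $R_g$ by $(\tau_B\times\tau_B)R_g$.
\end{proof}

\begin{definition}
\textbf{Morita equivalence} of Dirac groupoids is the equivalence relation generated by isomorphisms, by $(G,L)\sim(G[N],L[N])$, and by $(G,L)\sim(G,\tau_{\delta B}L)$ for closed $B$.
\end{definition}

These are the two operations used for quasi-symplectic groupoids in \cite{X}.

\begin{theorem}\label{thm:poisson}
Let $(G,L)$ be a Dirac groupoid.
\begin{enumerate}
\item If $L$ is effective, then $(G,L)$ is Morita equivalent to a Dirac groupoid $(G',L')$ with
$$\ker L'_g\cong\Lambda_{t(g)}\cap g\Lambda_{s(g)}\qquad\text{for all }g\in G',$$
where $\Lambda$ is a Lagrangian subbundle of the characteristic representation of $L'$.
\item $(G,L)$ is Morita equivalent to a Poisson groupoid if and only if $L$ is effective and $W=0$.
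\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fix $x\in M$, and let $V\subseteq V'$ be the projections of $P_x^\perp\subseteq P_x$ to $T_xM$. Since $P_x^\perp\cap T_x^*M$ is the annihilator of $V'$, we have
$$P_x^\perp=\{(v,\theta)\mid v\in V,\ \theta|_{V'}=\epsilon(v,\cdot)\}$$
for a bilinear form $\epsilon$ on $V\times V'$. This form is skew on $V\times V$, so it extends to a $2$-form on $V'$, again denoted by $\epsilon$.

If $\dim V'$ is even, choose a $2$-form $b$ on $T_xM$ such that $\epsilon+b|_{V'}$ is nondegenerate. Then $\tau_bP_x^\perp\cap T_xM=0$. Extend $b$ with constant coefficients in a chart. By Proposition \ref{prop:smooth}, the same equality holds on a neighborhood $U$ of $x$. If $\dim V'$ is odd, first pull back to $M\times\R$, which replaces $V'$ by $V'\oplus\R$. The same construction then works on a set $U\times\R$.

Let $N$ be the disjoint union of countably many of these manifolds whose images cover $M$, and let $B$ be the resulting closed $2$-form on $N$. The coisotropic bundle $P'$ of $L'=\tau_{\delta B}(L[N])$ satisfies $P'^\perp\cap TN=0$, and hence $P'+TN=\TT N$. So $\Lambda=P'\cap TN$ is a subbundle that embeds in $P'/P'^\perp$ as a Lagrangian subbundle. The formula for the kernel follows from \eqref{eq:R} and \eqref{eq:kernel}.

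(2) The conditions are necessary by Example \ref{ex:poisson} and Proposition \ref{prop:morita}. If they hold, then (1) gives $\ker L'=0$, so $L'$ is the graph of a Poisson bivector $\pi$. The projection $L'\rmap T^*G'$ is a bijective groupoid morphism, so $\pi^\sharp$ is a groupoid morphism. Thus $(G',\pi)$ is a Poisson groupoid \cite{MX}.
\end{proof}

\section{Constant models}

\subsection{Definition and main properties}

Let $F$ be a finite dimensional real vector space, and put $\FF=F\oplus F^*$. The groupoid
$$G^F:=G[M\times F]=F\times G\times F$$
is the product of $G$ with the pair groupoid of $F$. We write an element of $\TT G^F$ as a triple $(p,l,p')$ with $p,p'\in\FF$ and $l\in\TT G$. Here $p'=(u,\zeta)$ stands for the vector $u$ and the covector $-\zeta$ on the last factor. With this convention the last copy of $\FF$ carries the opposite pairing, and the product is
\begin{equation}\label{eq:product}
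(p,l,p')(p',l',p'')=(p,ll',p'').
\end{equation}

\begin{definition}
Let $Q\subseteq M\times\FF$ be a coisotropic subbundle, together with a representation of $G$ by isometries on $Q/Q^\perp$. The associated \textbf{constant model} is the subbundle $L_Q\subseteq\TT G^F$ whose fiber at any point of $F\times\{g\}\times F$ is
$$\{(p,\alpha,p')\mid \alpha\in T^*_gG,\ p\in Q_{t(g)},\ p'\in Q_{s(g)},\ [p]=g[p']\}.$$
\end{definition}

No differential condition is imposed on $Q$ or on the representation.

\begin{proposition}\label{prop:model}
The constant model $L_Q$ is an effective multiplicative Dirac structure. Its characteristic representation is $Q/Q^\perp$.
\end{proposition}

\begin{proof}
The bundle $L_Q$ is the sum of $T^*G$ and a smooth family of Lagrangian relations, so it is Lagrangian. It is multiplicative by \eqref{eq:product}. Its vectors have zero component along $G$, so it is effective. Its coisotropic bundle is $T^*M\oplus Q$, with orthogonal $T^*M\oplus Q^\perp$, and the induced action on the quotient is the given one.

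Let $y_i$ be linear coordinates on $F\times F$. Locally $L_Q$ is spanned by sections $(X,\alpha)$ of the form
$$X=\sum X^i\partial_{y_i},\qquad\alpha=\alpha_0+\sum a_i\,dy_i,$$
where the functions $X^i,a_i$ and the $1$-form $\alpha_0$ are pulled back from $G$. If $(Y,\beta)$ is a second such section, with coefficients $Y^i,b_i$, then
$$\Cour{(X,\alpha),(Y,\beta)}=\Big(0,\sum b_i\,dX^i+\sum Y^i\,da_i\Big).$$
This is a $1$-form pulled back from $G$, hence a section of $L_Q$. By the Leibniz rule, $L_Q$ is integrable.
\end{proof}

\begin{remark}\label{rem:pieces}
Suppose that $M$ is the disjoint union of open sets $M_0$ and $M_1$. We may then use a different vector space $F_i$ over each $M_i$. The groupoid $G^F$ is replaced by the disjoint union of the four pieces $F_i\times(t^{-1}M_i\cap s^{-1}M_j)\times F_j$. The definition and the proof above apply unchanged.
\end{remark}

\subsection{Examples of constant models}

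\subsubsection{\textbf{Subgroups of $O(k,k)$}}\label{sec:groups}

Let $K$ be a Lie group acting by isometries on $\FF$, and take $Q=\FF$. We obtain the Dirac structure
$$L_K=\{(gp,\alpha,p)\mid p\in\FF,\ \alpha\in T^*_gK\}$$
on the transitive groupoid $F\times K\times F$. Its kernel over $g$ is isomorphic to $F\cap gF$. In general this does not have constant rank.

\subsubsection{\textbf{Arbitrary split representations}}\label{sec:realize}

Let $W$ be a split representation of $G$ of rank $2k$, and let $F=\R^k$. Cover $M$ by countably many contractible open sets $U_i$ and choose isometries $W|_{U_i}\cong U_i\times\FF$. Then $N=\coprod U_i$ is a Morita base, and $Q=N\times\FF$ carries a representation of $G[N]$. By Proposition \ref{prop:model}, $L_Q$ is an effective multiplicative Dirac structure on $G[N\times F]$ whose characteristic representation is $W$.

\section{Classification of multiplicative Dirac structures}

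\subsection{The canonical homotopy}

We deform an effective structure to a constant model by tilting the directions of $G$ into those of $F\times F$.

\begin{theorem}\label{thm:homotopy}
Let $G\rightrightarrows M$ be a Lie groupoid, and fix an immersion $f:M\rmap F$ into a symplectic vector space $(F,\omega)$. Every effective multiplicative almost Dirac structure $L$ on $G$ determines a path of effective multiplicative almost Dirac structures on $G^F$ with the following properties.
\begin{enumerate}
\item The path starts at $L[M\times F]$ and ends at a constant model $L_Q$ with $Q/Q^\perp\cong W$. In particular, its endpoint is integrable.
\item If $L$ is integrable, then so is every member of the path.
\item The path depends smoothly on any parameters on which $L$ depends.
\end{enumerate}
\end{theorem}

\begin{proof}
The path is the concatenation of two paths, reparametrized to be stationary near the junction.

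\emph{First path.} For $0\leq\vartheta\leq\pi/2$, the subspace
$$K_\vartheta=\{(\cos\vartheta\;u,\ \sin\vartheta\;i_u\omega)\mid u\in F\}\subseteq\FF$$
is Lagrangian. The product $K_\vartheta\times L\times K_\vartheta$ is effective, and it is multiplicative by \eqref{eq:product}. It is integrable if $L$ is, because constant almost Dirac structures are integrable. This path joins $F\times L\times F=L[M\times F]$ to $F^*\times L\times F^*$.

\emph{Second path.} For $0\leq\lambda\leq1$ and $g\in G$, define
$$j_\lambda:T_gG\rmap F\oplus T_gG\oplus F,\qquad
j_\lambda X=\big((1-\lambda)\,Tf\,TtX,\ \lambda X,\ (1-\lambda)\,Tf\,TsX\big).$$
Let $L_\lambda\subseteq\TT G^F$ have fiber $(j_\lambda)_!L_g$ at every point of $F\times\{g\}\times F$. The map $j_\lambda$ is injective for $\lambda>0$. Since $f$ is an immersion, $\ker j_0=\ker Tt\cap\ker Ts$. As $L$ is effective, $L\cap\ker j_\lambda=0$ for all $\lambda$. By Lemma \ref{lem:smooth}, $L_\lambda$ is smooth on the closed interval, jointly with any parameters. Clearly $L_1=F^*\times L\times F^*$.

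Let $\lambda>0$ and $c=(1-\lambda)/\lambda$. The shear
$$\Psi(u,g,v)=\big(u+c\,f(t(g)),\ g,\ v+c\,f(s(g))\big)$$
is a groupoid automorphism of $G^F$, and $j_\lambda X=T\Psi(0,\lambda X,0)$. Therefore
$$L_\lambda=\Psi_*\big(F^*\times L^{(\lambda)}\times F^*\big),\qquad
L^{(\lambda)}=\{(X,\alpha)\mid (X,\lambda^2\alpha)\in L\}.$$
Multiplying covectors by a nonzero constant is a groupoid automorphism of $\TT G$ that preserves the Courant bracket. Hence $L_\lambda$ is multiplicative and effective, and it is integrable if $L$ is.

It remains to identify $L_0$. It consists of the triples
$$\big((Tf\,TtX,\xi),\ \alpha,\ (Tf\,TsX,\zeta)\big),\qquad \alpha\in T^*_gG,\quad (X,\,t^*f^*\xi-s^*f^*\zeta)\in L_g .$$
Consider the coisotropic subbundle $C=Tf(TM)\oplus F^*$ of $M\times\FF$ and the map
$$r:C\rmap\TT M,\qquad r(Tf\,v,\xi)=(v,f^*\xi).$$
This map is surjective, preserves the pairings, and has kernel $C^\perp$. So $Q=r^{-1}P$ is a coisotropic subbundle with $Q^\perp=r^{-1}P^\perp$, and $r$ identifies $Q/Q^\perp$ with $W$. The triples above are exactly the $(p,\alpha,p')$ with $p,p'\in C$ and $(rp,rp')\in R_g$. By \eqref{eq:R}, $L_0=L_Q$. Proposition \ref{prop:model} shows that $L_0$ is effective, multiplicative and integrable. Running $\lambda$ from $1$ to $0$ completes the path.
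\end{proof}

\subsection{Dirac groupoids vs orthogonal representations}

Fix a Lie groupoid $G$. Consider all pairs $(N,L)$, where $N$ is a Morita base for $G$ and $L$ is an effective multiplicative Dirac structure on $G[N]$. We identify
\begin{itemize}
\item $(N,L)$ with $(N',L[N'])$, whenever $N'\rmap N$ is a Morita base for $G[N]$;
\item $(N,L_0)$ with $(N,L_1)$, whenever $L_0$ and $L_1$ are joined by a path of effective multiplicative Dirac structures.
\end{itemize}
Let $\mathcal D(G)$ be the resulting set of \textbf{deformation classes}. The path $\tau_{\lambda\delta B}L$ shows that transformations by $\delta B$, for closed $B$, do not change the class. Define $\mathcal D_{alm}(G)$ in the same way, using almost Dirac structures throughout.

Two split representations of $G$ are \textbf{concordant} if they are isomorphic to the two ends of a split representation of $G\times[0,1]$. We can now state the main result.

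\begin{theorem}\label{thm:main}
For every Lie groupoid $G$, the characteristic representation induces one-to-one correspondences between
\begin{enumerate}
\item the set $\mathcal D(G)$ of deformation classes of effective multiplicative Dirac structures,
\item the set $\mathcal D_{alm}(G)$ of deformation classes of effective multiplicative almost Dirac structures, and
\item the set of concordance classes of split representations of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions \ref{prop:smooth} and \ref{prop:morita}, the concordance class of $W$ depends only on the deformation class. We construct an inverse map. The argument is the same for (1) and (2).

We first claim that two constant models with the same representation $W$ define the same class. Let them be given by Morita bases $N_i$ and subbundles $Q_i\subseteq N_i\times\FF_i$, $i=0,1$, where $Q_i/Q_i^\perp$ is identified with the pullback of $W$. These identifications make $Q_0/Q_0^\perp\sqcup Q_1/Q_1^\perp$ a representation of $G[N_0\sqcup N_1]$. By Remark \ref{rem:pieces} we obtain a constant model on
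$$G[(N_0\times F_0)\sqcup(N_1\times F_1)].$$
Each open subset $N_i\times F_i$ is a Morita base for this groupoid, and the pullback of the model to it is $L_{Q_i}$. This proves the claim.

By \S\ref{sec:realize}, every split representation $W$ has a constant model. Let $e(W)$ be its class. Suppose that $W_0$ and $W_1$ are the ends of a split representation of $G\times[0,1]$. Trivializing that representation isometrically over the contractible sets $U_i\times[0,1]$ produces a path of constant models. Hence $e(W_0)=e(W_1)$, and $e$ is defined on concordance classes.

The characteristic representation of $e(W)$ is $W$, so $e$ is injective. Given any pair $(N,L)$, choose an immersion of $N$ into some $\R^{2m}$ and apply Theorem \ref{thm:homotopy} to $G[N]$. It shows that the class of $(N,L)$ contains a constant model. So $e$ is surjective.
\end{proof}

For proper groupoids the answer is discrete.

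\begin{theorem}\label{thm:proper}
If $G$ is proper, then $\mathcal D(G)$ is in one-to-one correspondence with the ordered pairs $(W_+,W_-)$ of isomorphism classes of real representations of $G$ of equal rank.
\end{theorem}

\begin{proof}
We average over source fibers with a normalized Haar system, which exists on a proper groupoid \cite{Cr}. Every representation thus has an invariant positive definite metric, and these metrics form a convex set. Given $(W_+,W_-)$, choose such metrics and reverse the sign of the second. This makes $W_+\oplus W_-$ a split representation, whose concordance class does not depend on the choices.

Conversely, let $W$ be split, with an invariant positive definite metric $h$. Write its form as $h(S\cdot,\cdot)$. The operator $S$ is equivariant, symmetric and invertible. Its positive and negative spectral subbundles $W_\pm$ are orthogonal subrepresentations on which the form is definite. So $W$ arises from the pair $(W_+,W_-)$.

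Now suppose that two pairs give concordant representations. Apply the last construction on $G\times[0,1]$, with $h$ prescribed at the two ends. It remains to see that a representation of $G\times[0,1]$ has isomorphic ends. For this, average a covariant derivative in the direction of $[0,1]$ to make it invariant. Its parallel transport is then an equivariant isomorphism.
\end{proof}

\subsection{The role of effectiveness}

Let $K=S^1$ act by rotations on $F=\R^2$, and hence on $\FF$. On $F\times K\times F$ consider the multiplicative almost Dirac structure
$$L^\natural=\{(gp,X,p)\mid p\in\FF,\ X\in T_gK\}.$$
It has $\ik=TK$ and $W=\FF$.

\begin{proposition}\label{prop:sharp}
No sequence of changes of Morita base and of paths of multiplicative almost Dirac structures, effective or not, joins $L^\natural$ to an integrable structure.
\end{proposition}

\begin{proof}
The groupoids involved have the form $N\times K\times N$. Let $\vartheta$ be the angle on $K$. With the sign convention of section 4, write elements of $\TT(N\times K\times N)$ as $(p;a,c;p')$, where $p,p'\in\TT N$ and the middle component is $(a\,\partial_\vartheta,c\,d\vartheta)$. The units are the elements $(p;0,c;p)$, and
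$$(p;a,c;p')(p';a',c;p'')=(p;a+a',c;p'').$$
Consider the following property of $L$ at a unit $x\in N$:
\begin{itemize}
\item[$(*)$] $\partial_\vartheta\in L_x$, and $W_x$ is nonzero and has no nonzero $K$-invariant vector.
\end{itemize}
It does not depend on $x$, it holds for $L^\natural$, and it is unaffected by changes of Morita base. It also excludes integrability. Indeed, if $L$ is integrable and $\partial_\vartheta$ is a section of $L$, then the flow of $\partial_\vartheta$ preserves $L$. So $R_g$ is independent of $g\in K$, and $K$ acts trivially on $W_x$.

It therefore suffices to show that $(*)$ is open and closed along a path $L_\lambda$. We work over the circle $\{x\}\times K\times\{x\}$. The set $I=\{\lambda\mid\partial_\vartheta\in L_\lambda\}$ is closed. Let $\lambda_0\in I$. Since $L_{\lambda_0}$ is isotropic, it does not contain $d\vartheta$ at any point of the circle. The same then holds for $L=L_\lambda$ with $\lambda$ near $\lambda_0$. For these $\lambda$,
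$$S_g=\{(p,p')\mid (p;0,c;p')\in L_g\text{ for some }c\},\qquad g\in K,$$
is a smooth family of Lagrangian relations, being the reduction of $L$ by the transverse coisotropic subbundle $\{a=0\}$.

Two units of $L$ with the same entry $p$ differ by a multiple of $d\vartheta$, so they are equal. Hence, in any element $(p;a,c;p')$ of $L$ over the circle, $c$ is determined by $p$, and also by $p'$. It follows that $S$ satisfies the hypotheses of Lemma \ref{lem:relations}. We get a smooth family of representations $W'_\lambda=P'/P'^\perp$ of the compact group $K$, and their isomorphism class is constant near $\lambda_0$. For $\lambda\in I$ we have $S=R$, so $W'_\lambda=W_x$. Thus $(*)$ is open and closed in $I$.

Finally assume $(*)$ at $\lambda_0$. We show that all nearby $\lambda$ lie in $I$. Choose an element of $L_x$ with $a=1$ and subtract the unit at its source. This gives an element $l=(p;1,0;0)\in L_x$. The unit at its target is $(p;0,0;p)$, so $p\in P'$. For $g\in K$ choose $p_1$ with $[p_1]=g[p]$. Then $(p_1;0,0;p)\in L_g$. Multiplying this element by $l$, and then by the zero vector at $g^{-1}$, gives $(p_1;1,0;0)\in L_x$. Subtracting $l$ shows that $p_1-p\in P'^\perp$. So $[p]\in W'_\lambda$ is invariant, and therefore zero. This means that $(p;0,0;0)\in L_x$. Subtracting it from $l$ gives $\partial_\vartheta\in L_x$.
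\end{proof}

\subsection{Main examples revisited}

\subsubsection{\textbf{Poisson and presymplectic groupoids}}

The rank of $W$ is constant under concordance. Theorems \ref{thm:poisson} and \ref{thm:main} therefore give the following.

\begin{corollary}
All Poisson and presymplectic groupoid structures on the groupoids $G[N]$ lie in a single class of $\mathcal D(G)$, the one with $W=0$. Every member of this class is Morita equivalent to a Poisson groupoid.
\end{corollary}

\subsubsection{\textbf{Foliations}}

Let $G$ be the unit groupoid of a connected manifold $M$. By Theorem \ref{thm:proper}, $\mathcal D(G)$ is the set of pairs of real vector bundles of equal rank on $M$. By Example \ref{ex:foliations}, a distribution $D$ has class $(D,D)$.

Bott \cite{B} constructed distributions that are not homotopic to foliations. For such a $D$, the structure $D\oplus D^\circ$ is not homotopic to an integrable one through multiplicative structures on $G$. So the factor $F$ cannot be omitted from Theorem \ref{thm:homotopy}, and Bott's obstruction disappears once that factor is added.

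\subsubsection{\textbf{Lie groups and fundamental groupoids}}

For a compact Lie group $K$, the set $\mathcal D(K)$ consists of the pairs of real representations of equal dimension. Only the pair $(0,0)$ is realized on $K$ itself, while by \S\ref{sec:groups} every pair is realized on some $\R^k\times K\times\R^k$. For the fundamental groupoid of a connected manifold $M$, Theorem \ref{thm:main} identifies $\mathcal D(G)$ with the homomorphisms $\pi_1(M)\rmap O(k,k)$, $k\geq0$, up to conjugation and smooth deformation.

\subsubsection{\textbf{Pullbacks and $B$-field transformations}}

Let $(H,\pi)$ be a Poisson groupoid with graph $L_\pi$, and let $\phi:G\rmap H$ be a morphism covering $\phi_0:M\rmap M'$. The pullback $\phi^!L_\pi$ is the pointwise backward image of $L_\pi$. It is called \textbf{clean} if the spaces
$$Z_g=\{\gamma\in T^*_{\phi(g)}H\mid\phi^*\gamma=0,\ \pi^\sharp\gamma=0\}$$
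have locally constant dimension. This is the usual condition ensuring that a backward image is smooth, and it holds whenever $\phi$ is a submersion.

\begin{proposition}\label{prop:lagrangian}
Suppose that a multiplicative almost Dirac structure $L$ agrees near a unit $x$ with a clean pullback $\phi^!L_\pi$. Then $W_x$ has a Lagrangian subspace that is invariant under the identity component of $G_x$.
\end{proposition}

\begin{proof}
By Example \ref{ex:poisson}, the bundle $P'\subseteq\TT M'$ attached to $L_\pi$ is Lagrangian and $P'\cap TM'=0$. Let $E\subseteq\TT_xM$ be its backward image under $T_x\phi_0$. We claim that, for $g\in G_x$ near $x$,
\begin{equation}\label{eq:claim}
(p,p')\in R_g\ \text{ and }\ p'\in E\quad\Longrightarrow\quad p\in E .
\end{equation}
Taking $g=x$ and $p'=0$ then gives $P_x^\perp\subseteq E$, and hence $E\subseteq P_x$. By \eqref{eq:claim}, the Lagrangian subspace $E/P_x^\perp$ is invariant under a neighborhood of the identity in $G_x$, which proves the proposition.

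Let $\rho_*:A^*H\rmap TM'$ be the base map of the morphism $\pi^\sharp$, and put
$$Z^0=\{\xi\in A^*_{\phi_0(x)}H\mid A(\phi)^*\xi=0,\ \rho_*\xi=0\}.$$
By (C3), $\tilde s$ maps $Z_g$ to $Z^0$. By (C2), the kernel of this map consists of the covectors $t^*\eta$ with $\phi_0^*\eta=0$ and $\pi^\sharp t^*\eta=0$. The covector $t^*\eta$ at $\phi(g)$ is the product of $t^*\eta$ at the unit with a zero covector, so these conditions on $\eta$ do not depend on $g$. For $g=x$ the map is onto, since the unit of any $\xi\in Z^0$ lies in $Z_x$. As $\dim Z_g$ is locally constant, $\tilde s:Z_g\rmap Z^0$ is onto for all $g\in G_x$ near $x$.

Now take $p=(TtX,\theta)$ and $p'=(TsX,\phi_0^*\eta)$ as in \eqref{eq:claim}, with $(T\phi_0\,TsX,\eta)\in P'$. There is a covector $\gamma$ at $\phi(g)$ such that
$$\pi^\sharp\gamma=T\phi\,X,\qquad\phi^*\gamma=t^*\theta-s^*\phi_0^*\eta .$$
Put $\gamma_1=\gamma+s^*\eta$ and $\xi=\tilde s(\gamma_1)$. Then $\phi^*\gamma_1=t^*\theta$, so $A(\phi)^*\xi=0$. The element $(-\pi^\sharp s^*\eta,-s^*\eta)$ of $L_\pi$ shows that $(-Ts\,\pi^\sharp s^*\eta,\eta)\in P'$. Since $P'\cap TM'=0$, we get
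$$-Ts\,\pi^\sharp s^*\eta=T\phi_0\,TsX=Ts\,\pi^\sharp\gamma,$$
that is, $\rho_*\xi=0$. So $\xi\in Z^0$, and $\xi=\tilde s(z)$ for some $z\in Z_g$.

By (C2), $\gamma_1-z=t^*\eta_1$ for some $\eta_1$. Applying $\phi^*$ gives $\theta=\phi_0^*\eta_1$. Moreover $(T\phi\,X,\,t^*\eta_1-s^*\eta)=(\pi^\sharp(\gamma-z),\gamma-z)$ lies in $L_\pi$, so $(T\phi_0\,TtX,\eta_1)\in P'$. Hence $p\in E$.
\end{proof}

Let $F=\R^2$, and split $\FF=\FF_+\oplus\FF_-$ into orthogonal positive and negative planes. Let $K=S^1$ rotate $\FF_+$ and fix $\FF_-$, and consider the Dirac structure $L_K$ of \S\ref{sec:groups}.

\begin{theorem}\label{thm:exotic}
The five dimensional Dirac groupoid $(\R^2\times S^1\times\R^2,L_K)$ is not the transform, by a multiplicative $2$-form, of a multiplicative foliation or of a clean pullback of a Poisson groupoid. The same is true of its germ at any unit.
\end{theorem}

\begin{proof}
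Let $B$ be a multiplicative $2$-form on this groupoid. By (C2) there is a map $\sigma:AG\rmap T^*M$ with $i_XB=t^*\sigma(a)$ for $X=Tr_ga$. Skew symmetry gives $\sigma(a)(\rho b)=-\sigma(b)(\rho a)$. Since $\rho$ is onto, $\sigma(a)=i_{\rho a}\beta$ for a $2$-form $\beta$ on $M$. The multiplicative form $B-\delta\beta$ then has $\ker Ts$ in its kernel, and by inversion also $\ker Tt$. These two bundles span $TG$, so $B=\delta\beta$. By Proposition \ref{prop:morita}, the characteristic representation of $\tau_{-B}L_K$ is still $\FF$.

By Example \ref{ex:foliations} and Proposition \ref{prop:lagrangian}, it now suffices to check that $\FF$ has no invariant Lagrangian subspace. Such a subspace would be the graph of an equivariant isomorphism $\FF_+\rmap\FF_-$, and there is none. All these arguments use only arrows near one unit. They therefore apply when $B$, the foliation and the morphism are defined only there.
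\end{proof}

\section{Conclusions and final remarks}

For effective Dirac groupoids, the characteristic representation is the only obstruction to being Morita equivalent to a Poisson groupoid. Its concordance class is the only invariant that survives both deformation and Morita equivalence, and it can be prescribed freely.

These results have three limits. First, we do not classify structures that are not effective. Proposition \ref{prop:sharp} shows that for them integrability restricts the action of $\ik$ on $W$, so the answer must take a different form. Second, the classification is stable. It does not describe the path components of the space of multiplicative Dirac structures on a fixed groupoid, a problem that contains the deformation theory of foliations. Third, apart from Theorem \ref{thm:poisson}, we do not distinguish the Morita equivalence classes inside one deformation class. For $W=0$ that problem contains the classification of Poisson-Lie groups.

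\end{document}
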